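\documentclass[prl,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Exact and Universal Synthetic Gauge Structures in Real Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations of a four-well ring lattice have indicated that non-Abelian gauge structures can be carried by the motion of a particle alone. Here we determine which gauge fields can be made this way, with exactly degenerate states of the continuum Schr\"odinger equation. For a spinless particle on a ring, we give the dark doublet and its gauge potential in closed form. We prove that a $U(N)$ field with $N\ge2$ can be realized on a ring if and only if $N=2$ and the field is topologically trivial. On a planar parameter space, rigid translation and weak reshaping of the lattice suffice. Both restrictions disappear when radial motion is allowed. Every $U(N)$ gauge field, of any topology and over any compact parameter space, is exactly the Berry connection of a spinless particle in a uniformly rotating planar trap, controlled only by a weak ring-shaped scalar potential.
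\end{abstract}

\maketitle

{\bf Introduction.} Non-Abelian gauge fields were introduced to describe the internal symmetry of nucleons \cite{YM}. Three decades later the same objects were found in slowly driven quantum systems, with the states of a degenerate level in the role of internal charges \cite{Berry,WZ}. This is now a standard route to synthetic gauge fields with ultracold atoms \cite{Dalibard}, and it has produced a Yang monopole in the laboratory \cite{Sugawa}. In most of this work the degenerate states are built from spin or hyperfine levels.

Das and Gajdacz proposed to use the motion of the atom instead \cite{DG}. They transcribed a four-level Hamiltonian into a translating ring with four wells, and found Abelian and non-Abelian signatures in simulations. Their gauge potential is derived for the discrete model. In the continuum, eight parameters are tuned numerically along a path to keep two levels nearly degenerate, and the path is closed by a sudden projection.

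Other constructions rely on different controls. Ohya obtained a non-Abelian monopole by varying point interactions on a circle \cite{Ohya}, and Inoue, Sakamoto and Ueba obtained instantons by varying the boundary conditions of a Dirac particle on a graph \cite{Inoue}. More recently, $SU(2)$ holonomies were proposed for the nearly degenerate vibrations of a trimer \cite{Niemi}, and arbitrary $O(N)$ link variables were programmed into tight-binding lattices \cite{Xue}. The theorem of Narasimhan and Ramanan \cite{NR} implies that every gauge field is the Berry connection of some matrix Hamiltonian, provided all its entries can be chosen freely. A trapped particle offers less freedom, since its kinetic energy is fixed and its potential is local. To our knowledge, the gauge fields available under these conditions have not been characterized. Here we characterize them for the ring, and show that in two dimensions all of them are available.

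{\bf Gauge Fields from Adiabatic Transport.} Let $H(\lambda)$ depend smoothly on a point $\lambda$ of a compact connected manifold $\Lambda$, possibly with boundary. Suppose that zero is an isolated eigenvalue of multiplicity $N$ for every $\lambda$. An orthonormal basis $\Phi_1,\dots,\Phi_N$ of these dark states defines the gauge potential and field
\begin{equation}\label{AF}
A_{jk}=i\langle\Phi_j|d\Phi_k\rangle,\qquad F=dA-iA\wedge A .
\end{equation}
When a fixed smooth loop is traversed in time $T$, the dark states are transformed by $W={\cal P}e^{i\oint A}$, up to an error $O(1/T)$ \cite{WZ,ASY}. The Wilson loop is ${\cal W}={\rm tr}\,W$.

By a $U(N)$ gauge field we mean a rank-$N$ Hermitian vector bundle over $\Lambda$ with a smooth unitary connection. It is topologically trivial if a single gauge covers all of $\Lambda$. We say that $H(\lambda)$ \emph{realizes} the field if the bundle of dark states, with the connection (\ref{AF}), is isomorphic to it. The prescribed potential is then reproduced identically, and with it the holonomy of every loop.

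{\bf Exact Ring Model.} With $\hbar$, the mass and the radius set to one, a particle on a ring is governed by
\begin{equation}\label{ring}
H=\tfrac12\,[p-a(x)]^2+V(x),
\end{equation}
where $a$ and $V$ are smooth, real and $2\pi$-periodic. A flow $a=\partial_x\chi$ with periodic $\chi$ has no circulation. It multiplies the eigenstates by $e^{i\chi}$ and leaves the spectrum unchanged. Rigid translation with velocity $(v_1,v_2)$, as used in Ref.~\cite{DG}, corresponds to
\begin{equation}\label{transl}
\chi=v_1\cos x+v_2\sin x,
\end{equation}
apart from a common shift of all energies. A time-dependent flow of this kind is equivalent to the inertial potential $\partial_t\chi$.

The numerical search for degeneracy can be avoided by using the phase $s$ of the dark state as the coordinate. This is Milne's amplitude-phase representation \cite{Milne}, familiar also from the action of circle diffeomorphisms on Hill's equation \cite{LP}. Let $x=X(s)$ be smooth, with $X'>0$, $X(s+2\pi)=X(s)+2\pi$, and
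\begin{equation}\label{orth}
\int X'^2e^{2is}\,ds=0 .
\end{equation}
All integrals over $s$ cover one period. With $Z=\int X'^2ds$, set
\begin{align}
V(X(s))&=\frac{1}{4X'^2}\left[\frac{X'''}{X'}-\frac32\frac{X''^2}{X'^2}-2\right],\label{V}\\
\psi_\pm(X(s))&=\sqrt{X'/Z}\;e^{\pm is}.\label{psi}
\end{align}
Then $\Phi_\pm=e^{i\chi}\psi_\pm$ are orthonormal and have exactly zero energy. They are the first two excited states, the pair used in Ref.~\cite{DG}. Up to a constant, every potential for which that pair is degenerate has the form (\ref{V}) (see Methods).

For a real function $g(x)$, its matrix in the basis $\psi_\pm$ is
\begin{equation}\label{gmat}
\langle g\rangle=g_0\,I+{\rm Re}\,g_2\;\sigma_x+{\rm Im}\,g_2\;\sigma_y ,
\end{equation}
with $g_0=\int g|\psi_+|^2dx$ and $g_2=\int g\,\psi_+^2dx$. When $X$ and $\chi$ depend on $\lambda$, the gauge potential is
\begin{equation}\label{master}
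A=\beta\,\sigma_z-\langle d\chi\rangle,\qquad \beta=\frac1Z\int X'\,dX\,ds ,
\end{equation}
where $d$ acts on $\lambda$. The shape of the lattice thus supplies one generator of $U(2)$, and the flow supplies the other three. Abelian Berry phases of circle deformations have been studied in another setting in Ref.~\cite{OE}.

{\bf Gauge Structures on the Ring.} Equation (\ref{master}) leads to three classes of increasing generality.

(I) \emph{Abelian}. Without flow $A=\beta\sigma_z$, so all holonomies commute, however the lattice is deformed. For example, $X=s+\kappa\sin(4s-\theta)$ with $0<\kappa<1/4$ gives a lattice with four equivalent sites and $\beta=-2\kappa^2d\theta/(1+8\kappa^2)$. Advancing $\theta$ by $2\pi$ turns the lattice by one site and yields $W=\exp[-4\pi i\kappa^2\sigma_z/(1+8\kappa^2)]$.

(II) \emph{Uniform non-Abelian}. Take the fixed three-site lattice $X=s+\kappa\sin3s$ with $0<\kappa<1/3$, and vary only its velocity. Then
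\begin{align}
A&=-\tfrac12D\,(\sigma_x\,dv_1-\sigma_y\,dv_2),\label{uniform}\\
D&=\frac{5J_1(\kappa)-9\kappa J_2(\kappa)}{1+9\kappa^2/2}>0,\label{D}
\end{align}
where $J_n$ are Bessel functions. The field $F_{12}=-D^2\sigma_z/2$ and its covariant derivatives span $su(2)$, so the holonomy group is $SU(2)$. A circle of radius $v_0$ in velocity space, which may begin and end at rest, has
\begin{equation}\label{wilson}
{\cal W}=-2\cos\Big(\pi\sqrt{1+D^2v_0^2}\Big).
\end{equation}
This takes every value in $[-2,2]$. The loop is closed, and threefold symmetry maintains the degeneracy without any tuning.

(III) \emph{Arbitrary}. Combining shape and flow gives everything that the ring can support.

\smallskip
\noindent{\bf Theorem 1.} \emph{Let $N\ge2$.}

\emph{(a) A $U(N)$ gauge field over $\Lambda$ can be realized by Hamiltonians of the form (\ref{ring}) if and only if $N=2$ and the field is topologically trivial.}

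\emph{(b) Given such a field, let $V_0$ be any smooth lattice of period $\pi/2$, with its first excited level shifted to zero. The realization can use the first two excited states, a flow without circulation, and potentials $V(x;\lambda)$ that are uniformly as close to $V_0$ as desired.}

\emph{(c) If $\Lambda$ lies in the plane, the flow in (b) can be the rigid translation $v=K\lambda$, for any sufficiently large constant $K$.}
\smallskip

By (b), the gap protecting the doublet stays as close as desired to that of $V_0$, whatever field is prescribed. By (c), translation and a weak modulation of the lattice produce any $U(2)$ field on a planar region. By (a), no refinement of a strictly one-dimensional ring can produce an $SU(3)$ field on a triplet, or a Yang monopole.

{\bf Rotating Trap Model.} These limits are removed by releasing the radial motion. Consider a planar harmonic trap rotating at one third of its frequency,
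\begin{equation}\label{trap}
H_0=\tfrac12\,{\bf p}^2+\tfrac12\,r^2-\tfrac13\,L_z .
\end{equation}
Its energies are $1+\frac23(n_++2n_-)$, with integers $n_\pm\ge0$ \cite{Fock}. The level $E_M=1+\frac43(M-1)$ is therefore $M$-fold degenerate. We keep the trap and its rotation fixed, and vary only a real scalar potential.

\smallskip
\noindent{\bf Theorem 2.} \emph{Let any $U(N)$ gauge field over $\Lambda$ be given, with any $N\ge1$ and any topology, and fix an annulus centered on the trap. There are an integer $M$ and smooth real profiles $U_1,\dots,U_{M^2}$ supported in the annulus with the following property. For every sufficiently small $\varepsilon>0$, there are smooth real amplitudes $h_l(\lambda)=O(\varepsilon)$ such that}
\begin{equation}\label{Hplane}
H(\lambda)=H_0-E_M+\sum_l h_l(\lambda)\,U_l({\bf r})
\end{equation}
\emph{realizes the field. The dark level is separated from the rest of the spectrum by a gap $\varepsilon+O(\varepsilon^2)$.}
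\smallskip

The realization is exact at finite $\varepsilon$. The profiles are ring lattices, built from the azimuthal harmonics $0,3,\dots,3(M-1)$. Both the second dimension and the breaking of time reversal are needed. The first is required by Theorem 1. Without the second, the dark states can be chosen real and all holonomies lie in $O(N)$.

The proof has two parts (see Methods). First, the profiles can select any $N$-dimensional subspace of the $M$-fold level and hold it exactly at zero energy. In doing so they mix in the other trap levels, which distorts the gauge potential. Second, this distortion can be cancelled identically by adjusting how the selected subspace depends on $\lambda$.

{\bf Discussion and Conclusions.} A ring supports precisely the topologically trivial $U(2)$ fields among those of rank at least two. A rotating planar trap supports all $U(N)$ fields, including monopoles and instantons. Neither construction uses internal states.

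The results also bear on the array of rings on a turntable suggested in Ref.~\cite{DG}. A rotation rate $\Omega$ gives the ring at position $\lambda$ the velocity $\Omega\hat z\times\lambda$, but it also threads that ring with a circulation $2\pi\Omega$. An exact doublet survives only if $2\Omega$ is an integer (see Methods). For integer $\Omega$ the circulation can be gauged away. Theorem 1(c), with rotated coordinates and $K=\Omega$ large, then allows any $U(2)$ potential to be prescribed as a function of position, with the centrifugal term included in $V$.

Cases (I) and (II) are explicit and need few controls. The two theorems are existence results, and we have not estimated how large $K$ and $M$, or how small $\varepsilon$, must be. Large $K$ and small $\varepsilon$ both require slower evolution, and the degeneracy in these constructions is tuned rather than protected by symmetry. All results concern a single particle, or a condensate whose interactions are negligible.

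\medskip
\noindent{\bf Methods}

\noindent{\bf Dark Doublet.} Let $s(x)$ be the inverse of $X$, and put $R=\sqrt{X'(s(x))}$. Since $R^2s_x=1$, the functions $Re^{\pm is}$ solve $\psi_{xx}=2V\psi$ with $2V=R_{xx}/R-s_x^2$. Substituting $\partial_x=X'^{-1}\partial_s$ gives Eq.~(\ref{V}). The states are normalized because $|\psi_\pm|^2dx=X'^2ds/Z$, and orthogonal by Eq.~(\ref{orth}).

Number the levels from $0$. By the oscillation theorem \cite{MW}, real periodic eigenfunctions of levels $2n-1$ and $2n$ have exactly $2n$ zeros per period. As ${\rm Re}\,\psi_+$ has two zeros, the doublet consists of levels 1 and 2.

Conversely, suppose these levels are degenerate at zero energy, with real orthonormal states $\varphi_1,\varphi_2$. Write $(\varphi_1+i\varphi_2)/\sqrt2=|\psi|e^{is}$. The Wronskian shows that $|\psi|^2s_x$ is a nonzero constant, which is positive after exchanging the states if necessary. The phase gains $2\pi$ around the ring, because $\varphi_1$ has two zeros. Its inverse $X$ therefore satisfies Eqs.~(\ref{orth})--(\ref{psi}).

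For a lattice $V_0$ of period $\pi/2$, levels 1 and 2 are the lowest-band Bloch states with $\psi(x+\pi/2)=\pm i\psi(x)$. They are complex conjugates and hence degenerate. Their phase changes by the same amount across each cell, so the corresponding function $X_0$ obeys
\begin{equation}\label{sym}
X_0(s+\pi/2)=X_0(s)+\pi/2 .
\end{equation}

To obtain Eq.~(\ref{master}), note that $ds=-dX/X'$ at fixed $x$. Thus $i\langle\psi_\pm|d\psi_\pm\rangle=\pm\beta$. The off-diagonal element is $i\langle\psi_-|d\psi_+\rangle=\frac i2\,d\!\int\psi_+^2dx=0$. The factor $e^{i\chi}$ adds $-\langle d\chi\rangle$.

\smallskip
\noindent{\bf Solvable Examples.} Define the moments
\begin{equation}\label{mom}
m_{k,\mu}=\int X'^2\,e^{i(kX+\mu s)}\,ds .
\end{equation}
Then $Z=m_{0,0}$, and Eq.~(\ref{orth}) reads $m_{0,2}=0$. The matrix $Z\langle e^{ikx}\rangle$ has $m_{k,0}$ on its diagonal, $m_{k,2}$ below it and $m_{k,-2}$ above it. If $X(s+2\pi/q)=X(s)+2\pi/q$, a shift of $s$ shows that $m_{k,\mu}=0$ unless $q$ divides $k+\mu$. In particular, Eq.~(\ref{orth}) holds in cases (I) and (II).

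In case (I), $Z=2\pi(1+8\kappa^2)$ and $\int X'\partial_\theta X\,ds=-4\pi\kappa^2$, which gives $\beta$.

In case (II), $m_{1,0}=m_{1,-2}=0$ and $Z=2\pi(1+9\kappa^2/2)$. Expanding $e^{i\kappa\sin3s}$ in Bessel functions of argument $\kappa$,
\begin{align*}
\frac{m_{1,2}}{2\pi}={}&-\Big(1+\frac{9\kappa^2}{2}\Big)J_1+3\kappa(J_0+J_2)\\
&+\frac{9\kappa^2}{4}(J_1-J_3)=5J_1-9\kappa J_2 ,
\end{align*}
where we used $J_{n-1}+J_{n+1}=2nJ_n/\kappa$. This is positive since $J_1>J_2>0$ for $0<\kappa<1/3$. With $D=m_{1,2}/Z$, Eq.~(\ref{master}) becomes Eq.~(\ref{uniform}).

Along $v=v_0(\cos\tau-1,\sin\tau)$ we have $A_\tau=\frac12Dv_0\,e^{i\tau\sigma_z/2}\sigma_ye^{-i\tau\sigma_z/2}$. The solution of $\partial_\tau W=iA_\tau W$ is
\[
W(\tau)=e^{i\tau\sigma_z/2}\,e^{i\tau(Dv_0\sigma_y-\sigma_z)/2},
\]
and its trace at $\tau=2\pi$ is Eq.~(\ref{wilson}).

\smallskip
\noindent{\bf Limits of the Ring.} An eigenfunction of (\ref{ring}) at a given energy is determined by $(\Phi(0),\Phi_x(0))\in\mathbb C^2$. Hence $N\le2$. For $N=2$, this evaluation map is an isomorphism that depends smoothly on $\lambda$. It supplies a global frame, which can be orthonormalized, so the bundle is trivial. This proves the necessity in Theorem 1(a).

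Removing $a$ by a gauge transformation on the line shows further that, for a doublet, the monodromy matrix of $\psi_{xx}=2V\psi$ is $e^{-i\oint a\,dx}I$. Its determinant is one, so the circulation must be a multiple of $\pi$.

\smallskip
\noindent{\bf Programming the Ring.} We now prove (b) and (c), which include the sufficiency in (a). Embed $\Lambda$ in $\mathbb R^d$ with $d$ even, taking $d=2$ in case (c). Write the target as
\[
A=\sum_{j=1}^d\,(A^z_j\sigma_z+A_j^\perp)\,d\lambda_j ,
\]
with smooth coefficients and with $A_j^\perp$ in the real span of $I,\sigma_x,\sigma_y$. Let $g_1,\dots,g_d$ be the functions $\cos kx,\sin kx$ for $k=1,3,\dots,d-1$, and choose
\[
\chi=K\sum_j\lambda_j\,g_j(x).
\]
For $d=2$ this is the translation (\ref{transl}) with $v=K\lambda$. By Eq.~(\ref{master}), it suffices to find $X(s;\lambda)$ close to $X_0$ with
\begin{gather}
Z=Z_0,\quad m_{0,2}=0,\quad\langle g_j\rangle=-A_j^\perp/K,\label{c1}\\
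\beta=\sum_jA_j^z\,d\lambda_j ,\label{c2}
\end{gather}
where $Z_0$ is the value of $Z$ at $X_0$. Conditions (\ref{c1}) prescribe $n=3d+3$ real moments. These are $m_{0,0}$ and the real and imaginary parts of $m_{0,2}$, $m_{k,0}$ and $m_{k,\pm2}$. By Eq.~(\ref{sym}), all but the first vanish at $X_0$. Thus $X_0$ solves (\ref{c1}) in the limit $K\to\infty$.

\emph{Independence of the moments.} Integration by parts gives $\delta m_{k,\mu}=\int\rho_{k,\mu}\,\delta X\,ds$, with
\[
\rho_{k,\mu}=-\big[2X''+ikX'^2+2i\mu X'\big]e^{i(kX+\mu s)} .
\]
Let $\rho_1,\dots,\rho_n$ be the kernels of the $n$ real moments. We claim that, after an arbitrarily small change of $X_0$ preserving Eq.~(\ref{sym}), the functions $\rho_1,\dots,\rho_n,X_0'$ are linearly independent.

Choose an increasing $X_1$ that obeys Eq.~(\ref{sym}) and has constant irrational slope $\gamma$ on some interval. On that interval $\rho_{0,0}=0$, while every other $\rho_{k,\mu}$ in our list is a nonzero multiple of $e^{i(k\gamma+\mu)s}$. The frequencies $\pm(k\gamma+\mu)$ are distinct and nonzero, and $X_1'$ has frequency zero. A linear relation can therefore involve only $\rho_{0,0}=-2X_1''$. This function does not vanish identically, since $\gamma\ne1$. So independence holds for $X_1$.

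The Gram determinant of these functions along $(1-t)X_0+tX_1$ is real analytic in $t$ and nonzero at $t=1$. It is therefore nonzero for arbitrarily small $t>0$, which proves the claim. We rename such a function $X_0$.

\emph{Control profiles.} By the claim, the derivatives $(\rho_i/X_0')'$ are linearly independent. Hence there are distinct points $s_1,\dots,s_n$ at which the matrix $(\rho_i/X_0')'(s_l)$ is invertible. Put $\eta_l=\delta_l'/X_0'$, where $\delta_l$ is a smooth bump of unit area at $s_l$. For narrow enough bumps, the supports are disjoint and the matrix $\int\rho_i\eta_l\,ds$ is invertible. Also $\int X_0'\eta_l\,ds=0$.

Choose $2d$ further intervals, disjoint from these supports and from each other. In the $j$th interval take smooth real functions $e_j,f_j$ of compact support, both orthogonal to $X_0'$, with $\int e_j'f_j\,ds=1$. This is possible because, for $e_j\neq0$, the function $e_j'$ is not a multiple of $X_0'$ on the interval. Set
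\[
X=X_0+\sum_{l=1}^nc_l\eta_l+\sum_{j=1}^{2d}\big({\rm Re}\,\zeta_j\;e_j+{\rm Im}\,\zeta_j\;f_j\big).
\]
The disjoint supports and the orthogonality to $X_0'$ give the exact identity
\begin{equation}\label{area}
Z\beta=\sum_j{\rm Im}\,(\bar\zeta_j\,d\zeta_j),
\end{equation}
whatever the dependence of the $c_l$ on $\lambda$.

\emph{Solution.} We use small, rapid rotations, as in Nash's twisting construction \cite{Nash}. Fix $C>\max|A^z_j|$ and put, for $1\le j\le d$,
\begin{align*}
\zeta_j&=\sqrt{Z_0(C+A_j^z)/K}\;e^{iK\lambda_j},\\
\zeta_{d+j}&=\sqrt{Z_0C/K}\;e^{-iK\lambda_j}.
\end{align*}
Then Eq.~(\ref{area}) gives Eq.~(\ref{c2}) whenever $Z=Z_0$.

The moments are smooth functions of $(c,\zeta)$, and their derivative in $c$ is invertible at the origin. The finite-dimensional implicit function theorem expresses $c$ smoothly in terms of $\zeta$ and the prescribed moments, near their values at $X_0$. For large $K$ it therefore solves (\ref{c1}) on all of $\Lambda$, with $c=O(K^{-1/2})$.

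Thus $X-X_0=O(K^{-1/2})$ together with each of its $s$ derivatives, and $X'>0$. By Eq.~(\ref{V}), the potential is uniformly close to $V_0$. Each eigenvalue moves by at most $\sup|V-V_0|$, so the gap is preserved. This completes Theorem 1.

\smallskip
\noindent{\bf Exact Degeneracy in the Trap.} The level $E_M$ has an orthonormal basis $\varphi_j$, $0\le j<M$, with $n_-=j$ and $n_+=2(M-1-j)$. Writing $z$ for the complex coordinate of the plane, $\varphi_j$ is proportional to $e^{-|z|^2/2}$ times a polynomial whose only term of top degree is $z^{n_+}\bar z^{n_-}$. The polynomial in $\varphi_j\bar\varphi_k$ therefore has the single top term
\[
z^{\,2(M-1)-2j+k}\;\bar z^{\,2(M-1)+j-2k}.
\]
These monomials are distinct for distinct pairs $(j,k)$. Hence the $M^2$ products are linearly independent on every open set. Such independence is the transversality condition used by Colin de Verdi\`ere to control multiple eigenvalues \cite{CdV}.

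Identify the level with $\mathbb C^M$, let $\Pi$ be its projector, and put $Q=1-\Pi$. Take a smooth radial function $f\ge0$, not identically zero, supported in the annulus. For a Hermitian matrix $c$, the potential $U_c=f\sum c_{jk}\varphi_j\bar\varphi_k$ is real, and
\[
{\rm tr}\,(c\,\Pi U_c\Pi)=\int f\,\Big(\sum c_{jk}\varphi_j\bar\varphi_k\Big)^2d^2r>0
\]
for $c\ne0$. So $c\mapsto\Pi U_c\Pi$ is invertible. We obtain a real potential $U[h]$, linear in the Hermitian matrix $h$, with $\Pi U[h]\Pi=h$. The profiles $U_l$ are its values on a basis of Hermitian matrices.

Put $H_h=H_0-E_M+U[h]$. For small $h$, the operator $QH_hQ$ is invertible on the range of $Q$, since the neighboring levels of $H_0$ are at distance $2/3$. Define, as maps on $\mathbb C^M$,
\begin{align*}
T(h)&=1-(QH_hQ)^{-1}QU[h],\\
G(h)&=\Pi\,U[h]\,T(h)=h+O(h^2).
\end{align*}
Projecting $H_h\Psi=0$ with $Q$ and with $\Pi$ shows that
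\[
\ker H_h=T(h)\ker G(h).
\]
The matrix $G(h)$ is Hermitian and smooth in $h$, and its derivative at zero is the identity. So $G$ has a smooth local inverse.

For an $M\times N$ matrix $u$ with $u^\dagger u=1$, choose
\begin{equation}\label{hchoice}
h=G^{-1}\big(\varepsilon(1-uu^\dagger)\big).
\end{equation}
For small $\varepsilon>0$, the kernel of $H_h$ then has dimension exactly $N$, with orthonormal frame
\[
\Phi_\varepsilon(u)=Tu\,(u^\dagger T^\dagger Tu)^{-1/2}.
\]
This frame is smooth in $(\varepsilon,u)$, including at $\varepsilon=0$, where $\Phi_0(u)=u$. It obeys $\Phi_\varepsilon(ug)=\Phi_\varepsilon(u)g$ for $g\in U(N)$. Since $h=\varepsilon(1-uu^\dagger)+O(\varepsilon^2)$, degenerate perturbation theory places the other $M-N$ eigenvalues of the cluster at $\varepsilon+O(\varepsilon^2)$, uniformly in $u$.

\smallskip
\noindent{\bf Programming the Trap.} Let $E$ be the prescribed bundle, with connection $\nabla=d-iA$ and curvature $F$. If $\Lambda$ has a boundary, extend both to its double, so that we may assume $\Lambda$ closed. Give it a Riemannian metric, and let $d_\Lambda$ be its dimension.

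We seek a smooth family of isometries $u(\lambda):E_\lambda\to\mathbb C^M$. On such maps the covariant derivative is $\nabla u=du+iuA$. With $\Phi=\Phi_\varepsilon(u)$, the error in the gauge potential is the Hermitian one-form
\begin{equation}\label{err}
\alpha=i\Phi^\dagger\nabla\Phi=i\Phi^\dagger d\Phi-A .
\end{equation}
Theorem 2 follows from Eq.~(\ref{hchoice}) once we find $u$ with $\alpha=0$.

The argument follows the pattern of Nash's embedding theorem, as developed for connections by Gromov \cite{Nash,Gromov}. We avoid the usual loss of derivatives by an elliptic device in the spirit of G\"unther \cite{Gunther}.

\emph{Starting point.} The Narasimhan--Ramanan theorem \cite{NR} states that every unitary connection on a Hermitian bundle over a compact manifold is induced by an embedding in a trivial bundle. That is, there are $M_1$ and smooth isometries $u_1:E\to\mathbb C^{M_1}$ with $u_1^\dagger\nabla u_1=0$.

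Let $\nu$ embed $\Lambda$ in the unit sphere of some $\mathbb R^m$, and put $u_0=u_1\otimes\nu$ and $M=mM_1$. Since $\nu\cdot d\nu=0$, we have $u_0^\dagger\nabla u_0=0$. This solves $\alpha=0$ at $\varepsilon=0$.

Moreover, the columns of $u_0,\nabla_1u_0,\dots,\nabla_{d_\Lambda}u_0$ are linearly independent at every point. Indeed, for vectors $c_0,c_j\in E_\lambda$,
\begin{align*}
u_0c_0+\sum_j(\nabla_ju_0)c_j={}&\Big(u_1c_0+\sum_j(\nabla_ju_1)c_j\Big)\otimes\nu\\
&+\sum_ju_1c_j\otimes\partial_j\nu .
\end{align*}
As $\nu$ and the $\partial_j\nu$ are independent, this vanishes only if all $c_j$, and then $c_0$, vanish.

\emph{Linearization.} By this independence, for any Hermitian one-form $b$ the algebraic equations
\[
u_0^\dagger w=0,\qquad(\nabla_ju_0)^\dagger w=\tfrac i2\,b_j
\]
can be solved for $w:E\to\mathbb C^M$. The solution of least norm is linear in $b$ and smooth in $\lambda$. With a Hermitian endomorphism $\xi$ of $E$, put
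\[
u(b,\xi)=(u_0+w)(1+w^\dagger w)^{-1/2}e^{-i\xi}.
\]
This is an isometry. Differentiating $u_0^\dagger w=0$ gives $u_0^\dagger\nabla w=-(\nabla u_0)^\dagger w$. At $\varepsilon=0$, and to first order in $(b,\xi)$, we therefore find
\begin{equation}\label{lin}
\alpha=i\big[w^\dagger\nabla u_0-(\nabla u_0)^\dagger w\big]+\nabla\xi=b+\nabla\xi .
\end{equation}

\emph{Function spaces.} Fix an integer $k>d_\Lambda/2+2$. Let ${\cal X}$ be the space of pairs $(b,\xi)$ of Sobolev class ${\sf H}^{k+1}$. Let ${\cal Y}$ be the Banach space of Hermitian one-forms $\alpha$ for which both $\alpha$ and the covariant exterior derivative $d_\nabla\alpha$ lie in ${\sf H}^k$, with the sum of these two norms.

The error (\ref{err}) is a smooth pointwise function of $\varepsilon$, $u$ and $\nabla u$. Since $k>d_\Lambda/2$, it depends smoothly on $(\varepsilon,b,\xi)$ as an element of ${\sf H}^k$. Comparing the curvatures of $A$ and $A+\alpha$ gives
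\begin{align}
d_\nabla\alpha&=F_\Phi-F+i\,\alpha\wedge\alpha,\label{curv}\\
F_\Phi&=i(\nabla\Phi)^\dagger\wedge(1-\Phi\Phi^\dagger)\nabla\Phi .\nonumber
\end{align}
The right side of Eq.~(\ref{curv}) contains no second derivatives of $u$, so it too is smooth with values in ${\sf H}^k$. Hence $(\varepsilon,b,\xi)\mapsto\alpha$ is a smooth map from a neighborhood of the origin in $\mathbb R\times{\cal X}$ into ${\cal Y}$.

\emph{Right inverse.} Given $y\in{\cal Y}$, define $Sy=(b,\xi)$ by
\[
\xi=(\nabla^*\nabla+1)^{-1}\nabla^*y,\qquad b=y-\nabla\xi ,
\]
where $\nabla^*$ is the formal adjoint of $\nabla$. Then $\xi\in{\sf H}^{k+1}$ and $b\in{\sf H}^k$. In addition,
\[
\nabla^*b=\xi,\qquad d_\nabla b=d_\nabla y+i[F,\xi],
\]
and both of these lie in ${\sf H}^k$. The operator $(\nabla^*,d_\nabla)$ on one-forms has injective symbol, so the elliptic estimate gives $b\in{\sf H}^{k+1}$, with norm bounded by a constant times that of $y$. Thus $S:{\cal Y}\to{\cal X}$ is a bounded right inverse of the linearization (\ref{lin}).

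The map $(\varepsilon,y)\mapsto\alpha(\varepsilon,Sy)$ vanishes at the origin, and its derivative in $y$ there is the identity. The implicit function theorem in Banach spaces gives, for all small $\varepsilon$, a solution $(b,\xi)=Sy=O(\varepsilon)$ of $\alpha=0$.

\emph{Smoothness.} This solution is of class $C^3$ and satisfies the first-order system
\[
\nabla^*b-\xi=0,\qquad\alpha=0,\qquad F_\Phi-F=0 .
\]
At the origin, the linearized system has principal part $(\nabla^*b,\nabla\xi,d_\nabla b)$, whose symbol is injective. The symbol remains injective at our solution, which is small in $C^1$. Differentiating the system and contracting with the adjoint of its symbol gives a strongly elliptic quasilinear system of second order. Schauder estimates then show inductively that $(b,\xi)$ is smooth.

The Hamiltonians (\ref{Hplane}), with $h(\lambda)$ obtained from $u(b,\xi)$ through Eq.~(\ref{hchoice}), therefore realize the prescribed field. This completes Theorem 2.

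\end{document}
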